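# Multiple points of the projections of $n$-dimensional knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(K)$ be the least $k$ such that the $n$-knot $K$ has a projection in $\mathbb R^{n+1}$ without $(k+1)$-fold points. We show that $m(K)$ is governed by homotopy theory, uniformly in $n$. For $n\ge5$ we prove $w(K)\le m(K)\le 2w(K)+5$, where $w(K)$ depends only on the meridian and the homotopy type of the complement below the middle dimension. Both inequalities are sharp. We deduce an $h$-principle: if $\mathbb R^{n+2}$ has a contraction whose tracks cross $K$ at most $k$ times, always in the direction of the framing, then $m(K)\le 12k+5$. No linear function of the Lusternik–Schnirelmann category of the complement bounds $m(K)$.

## 1. Introduction and Main results

Projections are a basic tool of knot theory in every dimension. A classical knot always has a projection with only double points. A 2-knot has one only if it is ribbon [Y], and the triple points of other 2-knots have been much studied (see [CS], [SS], for example). Projections of $n$-dimensional submanifolds of $\mathbb R^{n+2}$ are treated in [R], [FRS], [PR]. Ogasa [O1], [O2] showed that in high dimensions a projection with only double points can already force knotting.

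We consider the converse question: how singular must the projections of a given knot be? All manifolds and embeddings are smooth.

Let $K$ be a nonempty closed $n$-dimensional submanifold of $\mathbb R^{n+1}\times\mathbb R$ with a tubular neighborhood $K\times D^2$, where $D^2\subset\mathbb C$. A vector at a point of $K$ is *positive* if its component in $\mathbb C$ has positive real part.

The *multiplicity* $m(K)$ is the least $k$ such that, after an isotopy of $K\times D^2$, the upward vector is positive along $K$ and each vertical line contains at most $k$ points of $K$. The projection is then an immersion, and a small perturbation makes it self-transverse without raising $k$. Always $1\le m(K)\le n+1$.

An *$n$-knot* is such a $K$ diffeomorphic to $S^n$; when we speak of knots we assume $n\ge2$. A knot has only one nowhere zero normal field up to homotopy, so the framing imposes no restriction. Thus the knots considered in [O1] are those with $m(K)\le2$.

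**Problem A.** What determines $m(K)$? Can the multiplicity be lowered by an isotopy whenever homotopy theory permits it?

We need a higher version of Wirtinger presentations. A *triple* $P=(Y,Z)$ consists of a pointed space $Y$, a space $Z$ and a map $Z\times S^1\to Y$. A *morphism* is a pair of maps commuting with the given maps. It is *$r$-connected* if it is $r$-connected on $Z$ and $(r+1)$-connected on $Y$. The triple of $K$ is $\mathcal T(K)=(\mathbb R^{n+2}-K,\,K)$, with the inclusion of $K\times\partial D^2$.

Let $\Lambda$ be the circle with a segment, the *stick*, attached at $1\in S^1$. Let $e$ be the free end of the stick. For a finite CW pair $(W,L)$ put
$$E(W)=(W\times\Lambda,\ W),\qquad E(W,L)=(L\times\Lambda\cup W\times e,\ L).$$
To attach a *stage* to $P$ is to glue on $E(W)$ along an unpointed morphism $E(W,L)\to P$. A *tower of length $k$* is a triple obtained from $(\text{point},\emptyset)$ by attaching $k$ stages. For example, a Wirtinger presentation is a tower of length 2. The generators form the first stage and the relations form the second.

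For $n\ge5$ put $q=\lfloor (n-5)/2\rfloor$. Let $w(K)$ be the least length of a tower having a $q$-connected morphism to $\mathcal T(K)$. In §§2–4 we prove:

**Theorem 1.** *Let $n\ge5$. Then $w(K)\le m(K)\le 2w(K)+5$.*

Let $\kappa(K)$ be the least $k$ for which there is a smooth homotopy of $\mathbb R^{n+2}$, from the identity to a constant map with value off $K$, whose tracks meet $K$ at most $k$ times each, always with positive velocity. No injectivity is required. In §5 we prove:

**Theorem 2.** *For every $n$, $\ \kappa(K)\le m(K)\le 12\kappa(K)+5$.*

**Corollary.** *Let $K$ and $K'$ be knots, with complements $X$ and $X'$ in spheres.*

1. *Suppose both have dimension $n\ge5$, and there is a $\lfloor (n-1)/2\rfloor$-connected map $X'\to X$ preserving the meridian. Then $w(K)=w(K')$. Hence each of $m(K)$, $m(K')$ is at most twice the other plus 5.*
2. *Suppose $X$ is a homotopy retract of $X'$ by maps preserving the meridian. The dimensions may differ. Then $m(K)\le 12\,m(K')+5$. This holds, in particular, if $K$ is a connected summand of $K'$, or if $K'$ is a spun knot of $K$.*

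Neither inequality of Theorem 1 can be improved. In §6 we prove:

**Theorem 3.** *For each $d\ge3$ there are knots $K$ and $K'$ with*
$$m(K)=2w(K)+5=2d+1,\qquad m(K')=w(K')=2d+1.$$

The lower bounds in Theorem 3 come from the Lusternik–Schnirelmann category $\operatorname{cat}$, normalized so that a point has category 0. One might hope to replace $w(K)$ by $\operatorname{cat}X$. In §7 we show that this is impossible.

**Theorem 4.** *For each $s\ge1$ there is a knot $K$ with group $\mathbb Z$ such that $\operatorname{cat}X\le 12s+3$ and $m(K)\ge s^2$.*

**Note.** (1) The model for Theorem 1 is the comparison of category with coverings by balls and with cone length ([Si], [Co]; see [ASS] for generalized cone lengths). We use membranes [P], [BP], cell trading [Ch], and thickenings in the stable range [W]. Section 5 uses Mather's mapping torus trick [M] and the idea of round handles [A]. I know of no earlier upper bound for $m(K)$ by a cone-length invariant.

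(2) Theorems 1 and 2 solve Problem A up to universal constants. They do not decide exactly when $m(K)=2$, and the constant 12 is not claimed to be optimal.

## 2. Towers

In all our triples, $Y$ is built from $Z\times S^1$ by attaching cells, so the triples are cofibrant diagrams of spaces. We freely use homotopy extension, the gluing lemma and Whitehead's theorem for them. A morphism is an *equivalence* if it is a homotopy equivalence on $Y$ and on $Z$. It is *simple* if both Whitehead torsions vanish.

A stage with $(W,L)=(D^i,S^{i-1})$ is an *$i$-cell*. Every stage is a succession of cells, and cells attached simultaneously form one stage. The *dimension* of a tower is the greatest dimension of its cells. We record three facts.

**(2.1)** An $i$-cell adds an $i$-cell to $Z$ and, up to simple homotopy, an $(i+1)$-cell to $Y$. So attaching cells of dimension greater than $r$ is $r$-connected.

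**(2.2)** Let $f$ be $r$-connected. If $\dim L\le r$ and $\dim W\le r+1$, morphisms from $E(W,L)$ lift through $f$ up to homotopy. If $\dim W\le r$, a morphism from $E(W)$ lifts up to homotopy relative to a given lift on $E(W,L)$. In both cases one lifts on $Z$ first; the remaining cells of $Y$ have dimension at most $r+1$. In particular, morphisms from towers of dimension at most $r$ lift.

**(2.3)** For a finite complex $S$ put $P\otimes S=\big((Y\times S)/(*\times S),\ Z\times S\big)$. For a subcomplex $S'\subset S$ we have
$$E(W,L)\times S\ \cup\ E(W)\times S'=E(W\times S,\ L\times S\cup W\times S').$$
So if $P$ is a tower of length $k$, then $P\otimes S$ is obtained from $P\otimes S'$ by attaching $k$ stages. Likewise, the cylinder on an $i$-cell, relative to its boundary, is an $(i+1)$-cell.

**Lemma 1.** *Every tower $P$ receives a $q$-connected morphism from a tower of the same length and of dimension at most $q$.*

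*Proof.* Suppose $P'_{j-1}\to P_{j-1}$ has been constructed for the first $j-1$ stages. Replace the next pair $(W,L)$ by its $q$-skeleton, and lift the attaching morphism to $P'_{j-1}$ by (2.2). This defines $P'_j$. The morphism $P'_j\to P_j$ is a homotopy pushout of $P'_{j-1}\to P_{j-1}$, followed by the attachment of cells of dimension greater than $q$. Both are $q$-connected. ∎

**Lemma 2.** *Let $f:P\to T$ be a $q$-connected morphism of towers, with $\dim P\le q$ and $\dim T\le q+2$. By attaching two stages to $P$ one can obtain a tower of dimension at most $q+2$ that is simply equivalent to $T$.*

*Proof.* The mapping cylinder $M$ of $f$ is simply equivalent to $T$. It is obtained from $P$ by attaching cells of dimension at most $q+2$. By (2.1) and (2.2), we may assume that each such cell is attached to the union of $P$ and the cells of lower dimension.

Let $c$ be one of these cells of least dimension $i$, and suppose $i\le q$. By (2.2) there is a homotopy $G:E(D^i\times I)\to M$, relative to the attaching morphism, from the characteristic morphism of $c$ to a morphism into $P$. It sends $E(D^i\times I,\partial(D^i\times I))$ into $P\cup c$. Attach an $(i+1)$-cell $c'$ along this restriction. Then attach an $(i+2)$-cell $c''$ that is a homotopy, relative to the boundary, from $c'$ to $G$.

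The inclusions $M\to M\cup c'\cup c''$ and $P\to P\cup c\cup c'$ are simple equivalences. Compose the attaching morphisms of $c''$ and of the other cells with a retraction $P\cup c\cup c'\to P$. This replaces $c$ by an $(i+2)$-cell and preserves the simple homotopy type.

After finitely many such trades, only cells of dimensions $q+1$ and $q+2$ remain outside $P$. They form two stages. ∎

## 3. Layers

A *ball* means an $(n+2)$-ball $B\subset S^{n+2}$ such that $\partial B$ is transverse to $K$ and meets the tube in $(K\cap\partial B)\times D^2$. We shrink the tube, or adjust it by an isotopy, when convenient. Put $\mathcal T(B)=(B-K,\ K\cap B)$. Torsion is measured after removing the open tube. If $K\subset\operatorname{Int}B$, then $\mathcal T(B)\simeq\mathcal T(K)$.

Let $B\subset\operatorname{Int}B'$. A *flow* on the *shell* $B'-\operatorname{Int}B$ is a vector field, positive along $K$ and transverse to the boundary, whose trajectories all run from $\partial B'$ to $\partial B$. Its *multiplicity* is the greatest number of points of $K$ on one trajectory. A shell with a flow of multiplicity at most one is a *layer*. For instance, a thin collar is a layer.

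**(3.1)** *$m(K)\le k$ if and only if some shell containing $K$ in its interior has a flow of multiplicity at most $k$.*

In one direction, use the vertical field. In the other, the flow identifies the shell with $S^{n+1}\times I$, and the projection of $K$ lies in a disc $D^{n+1}\subset S^{n+1}$. By the disc theorem, $D^{n+1}\times I$ can be moved to the standard position.

**(3.2)** *If adjacent shells have flows of multiplicities $k_1$ and $k_2$, their union has a flow of multiplicity at most $k_1+k_2$.*

Interpolate convexly between the two fields in a collar of width $\varepsilon$. The result is a flow. The real part of the normal coordinate increases along it in a fixed neighborhood of $K$, so successive points of $K$ on a trajectory stay uniformly apart. As $\varepsilon\to0$, trajectories converge to broken trajectories, which meet $K$ at most $k_1+k_2$ times. This proves the bound for small $\varepsilon$.

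The *shadow* of a layer is the set of its points outside $K$ that flow into $K$. Put
$$Y^c(B')=B'-(K\cup\text{shadow}).$$
The flow deformation retracts $Y^c(B')$ onto $B-K$. Since the shadow leaves $K$ in a negative direction, the push-off $(K\cap B')\times\{1\}$ lies in $Y^c(B')$ when the tube is thin.

The next two lemmas hold for any framed proper submanifold of codimension two in a ball.

**Lemma 3.** *If $B'-\operatorname{Int}B$ is a layer, then $\mathcal T(B')$ is equivalent to $\mathcal T(B)$ with one stage attached.*

*Proof.* Let $C$ be the part of $K$ in the layer, and let $L=K\cap\partial B$. The shadow is a cooriented hypersurface, homotopy equivalent to $C$, with a free edge consisting of the points that flow into $L$. So $B'-K$ is obtained from $Y^c(B')$, up to homotopy, by attaching $C\times J$ along $C\times\partial J\cup L\times J$. Here $J$ is an arc of the meridian crossing the shadow.

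Now retract $Y^c(B')$ onto $B-K$. The result is the attachment of $E(C)$ along $E(C,L)$, with the trajectories of the push-off as sticks. ∎

**Lemma 4.** *Suppose $B\cap K=\emptyset$ and $B'-\operatorname{Int}B$ has a flow of multiplicity at most $k$. Then this shell is a union of $k$ layers. Hence $\mathcal T(B')$ is equivalent to a tower of length $k$.*

*Proof.* Write the shell as $\partial B\times[0,1]$, with flow $\partial/\partial t$. Put $V=K\cap B'$, so that $\partial V$ lies in $t=0$. For $N\subset V$ let $b(N)$ be the set of points of $V$ lying strictly below some point of $N$ on the same trajectory. The projection of $V$ is an immersion. Therefore $b(N)$ is compact when $N$ is, and the number of points below a given point is upper semicontinuous.

Put $N_0=V$. For $1\le j\le k-1$ choose a compact codimension zero neighborhood $N_j\subset\operatorname{Int}N_{j-1}$ of $b(N_{j-1})\cup\partial V$, with interiors taken in $V$. Take it so small that each of its points has at most $k-1-j$ points below it. Then $b(N_{k-1})=\emptyset$. Put $N_k=\emptyset$.

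Choose $h:V\to[0,1)$ with $h^{-1}(0)=\partial V$ and $N_j=\{h\le 1-j/k\}$ for $1\le j\le k-1$, all these values being regular. Whenever $y$ is below $x$, we have $h(y)<h(x)$. So linear interpolation from $t$ to $h$ is an isotopy of $V$ along the trajectories. After it, the levels $t=j/k$ cut $V$ into the pieces $N_j-\operatorname{Int}N_{j+1}$. Each piece projects injectively. ∎

Lemma 4 and (3.1) give $w(K)\le m(K)$.

A *membrane of index $i$* on a ball $B$ is an embedded half-disc $\Delta$ of dimension $i+1$ outside $\operatorname{Int}B$. Its boundary consists of two $i$-discs, the *base* $\Delta\cap\partial B$ and the *rim* $\Delta\cap K$. We require that it leave $K$ in a positive direction.

Passing from $B$ to a regular neighborhood of $B\cup\Delta$ is the same as passing a critical point of index $i$ of a height function on $K$. It attaches an $i$-handle to $K\cap B$ and an $(i+1)$-handle to the exterior ([GS, Proposition 6.2.1]). Read from the outside, it attaches handles of indices $n-i$ and $n-i+1$. On triples it attaches an $i$-cell with stick $\Delta$, up to simple equivalence.

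**Lemma 5.** *Let $B'-\operatorname{Int}B$ be a layer. Take disjoint membranes on $B'$ whose bases miss the shadow. Then the union of $B'$ and the membranes has a regular neighborhood $B''$ such that $B''-\operatorname{Int}B$ is a layer, with a flow extending the given one.*

*Proof.* Adjust the membranes slightly near $\partial B'$. We can then extend the flow over a neighborhood of $\partial B'$ and the membranes, so that each membrane consists of trajectories running from its rim to its base. The extension is positive along the rims, hence along $K$ near them.

The part of $K$ in the old layer, together with the rims, projects injectively along the flow. The projection is an immersion, so a neighborhood of this compact set in $K$ also projects injectively.

In flow coordinates, let $\partial B''$ be the graph of a function on $\partial B'$. Choose it slightly larger than the height of each membrane over its base, and falling quickly to a small positive value away from the bases. This $B''$ has the required properties. ∎

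Starting from a thin collar, we see that any family of disjoint membranes gives a layer.

In codimension at least two, the critical points of a height function can be moved to any levels that are ordered by index ([BP, Theorem 4.7]). Place those of equal index at the same level. We get balls
$$A_{-1}\subset A_0\subset\dots\subset A_n,\qquad K\cap A_{-1}=\emptyset,\qquad K\subset\operatorname{Int}A_n,\tag{3.3}$$
where $A_i$ arises from $A_{i-1}$ by disjoint membranes of index $i$. The rims are disjoint discs, so a rotation of the normal discs of $K$ makes the membranes leave $K$ positively. Each shell in (3.3) is thus a layer. The complementary balls give the same picture with $i$ replaced by $n-i$.

## 4. The proof of Theorem 1

It remains to prove the upper bound. For $n=5,6$ it follows from $m(K)\le n+1$ and $w(K)\ge1$.

Let $n\ge7$. Put $p=q+2=\lfloor(n-1)/2\rfloor$ and $A=A_p$. Note that $2p<n$.

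Suppose a ball $B\subset\operatorname{Int}A$ is built from a ball disjoint from $K$ by membranes of index at most $p$. Reading its handles from the outside gives the following.

**(a)** The pairs $(K\cap B,\ K\cap\partial B)$ and $(K\cap A,\ K\cap A-\operatorname{Int}B)$ are $(n-p-1)$-connected, hence $p$-connected.

**(b)** The pairs $(B-K,\ \partial B-K)$ and $(A-K,\ A-(K\cup\operatorname{Int}B))$ are $(n-p)$-connected, hence $(p+1)$-connected.

Suppose also that $B'-\operatorname{Int}B$ is a layer built by such membranes.

**(c)** The pair $(Y^c(B'),\ Y^c(B')\cap\partial B')$ is $(p+1)$-connected.

Indeed, the flow identifies this pair up to homotopy with $(B-K,\ \partial B-W)$, where $W$ is the projection of the part of $K$ in the layer. The hypersurface $W$ is built on $K\cap\partial B$ with handles of index at most $p$, whose cores have codimension at least $n+1-p$ in $\partial B$. So (c) follows from (b) and general position.

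**Lemma 6.** *Let $Q$ be a tower of length $k$ and dimension at most $p$, and let $\varphi:Q\to\mathcal T(A)$ be a morphism. Then there are a ball $B\subset\operatorname{Int}A$ and a simple equivalence $\psi:Q\to\mathcal T(B)$ with the following properties.*

1. *$B$ is obtained from a ball disjoint from $K$ by adding $k$ layers, built by membranes of index at most $p$.*
2. *The composite of $\psi$ with the inclusion is homotopic to $\varphi$.*

*Proof.* Start with a small ball around the base point, and realize the cells one at a time. The point is that all cells of one stage fit into one layer.

Suppose the first $j-1$ stages are realized by $B_{j-1}$. Suppose some cells of the $j$-th stage are realized by a layer $B'-\operatorname{Int}B_{j-1}$, which initially is a thin collar. After a homotopy, $\varphi$ agrees with $\psi$ on the part already realized. We maintain one further condition:

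$(*)$ The space $Y$ of the first $j-1$ stages, and the sticks of the realized cells of the $j$-th stage, are mapped by $\psi$ into $Y^c(B')$.

Let the next cell have dimension $i\le p$. The restriction of $\varphi$ to it amounts to two maps
$$\alpha:D^i\to K\cap A,\qquad \beta:D^i\times[0,1]\to A-K.$$
Here $\alpha(\partial D^i)\subset B'$, and $\beta|_{D^i\times0}$ is the push-off of $\alpha$. Let $\beta_0$ be the restriction of $\beta$ to the $i$-disc $\partial D^i\times[0,1]\cup D^i\times1$. By $(*)$ and the definition of a stage, $\beta_0$ lies in $Y^c(B')$.

We make four successive deformations, extending each over the remaining data.

1. By (a), deform $\alpha|_{\partial D^i}$ within $K\cap B'$ into $\partial B'$. Its push-off stays in $Y^c(B')$, so we can keep $\beta_0$ there.
2. By (c), deform $\beta_0$ within $Y^c(B')$, relative to its boundary, into $\partial B'$.
3. By (a), deform $\alpha$, relative to its boundary, off $\operatorname{Int}B'$.
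4. By (b), deform $\beta$, relative to its boundary, off $\operatorname{Int}B'$.

Join $\beta$ to $\alpha$ by the radii of the tube. We have $2i<n$ and $2(i+1)<n+2$. So general position turns the resulting half-disc into a membrane $\Delta\subset\operatorname{Int}A$ on $B'$, whose base misses the shadow. Lemma 5 enlarges the layer to $B''-\operatorname{Int}B_{j-1}$.

Extend $\psi$ over the new cell, using the homotopy of its attaching morphism and the cell defined by $\Delta$. By the sum theorem for torsion, the extension is a simple equivalence to $\mathcal T(B'')$. The deformations above give the required homotopy to $\varphi$. The new stick lies in $Y^c(B')$ and in $\Delta$ minus its rim. Both are contained in $Y^c(B'')$, so $(*)$ persists. ∎

Put $w=w(K)$. By Lemma 1 there is a tower $P$ of length $w$ and dimension at most $q$ with a $q$-connected morphism to $\mathcal T(K)$. The inclusion $\mathcal T(A)\to\mathcal T(K)$ is $p$-connected. So this morphism lifts to $\mathcal T(A)$, and the lift is $q$-connected because $p>q$.

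By (3.3), $\mathcal T(A)$ is simply equivalent to a tower of dimension at most $p$. Lemma 2 therefore gives a tower $Q$ of length $w+2$ and dimension at most $p$, with a simple equivalence $Q\to\mathcal T(A)$. By Lemma 6 there is a ball $B\subset\operatorname{Int}A$, made of $w+2$ layers, such that the inclusion $\mathcal T(B)\to\mathcal T(A)$ is a simple equivalence.

Let $U=A-\operatorname{Int}B$ and $C=K\cap U$. We claim that $(U,C)$ is a product.

Since $n-p-1\ge3$, the handle counts in (a) and (b), applied to $B$ and to $A$, show that both ends of $C$ induce isomorphisms on components and on fundamental groups. The same holds for both ends of the exterior of $C$. By excision and the sum theorem, the inclusion of the inner end is a simple homotopy equivalence in each case.

Thus $C$ is an $s$-cobordism of dimension $n\ge7$, and so it is a product. This gives a product structure on the tube $C\times D^2$. By the relative $s$-cobordism theorem, it extends over the exterior of $C$. The claim follows.

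Hence $A$ is diffeomorphic to $B$, preserving $K$ and its framing. So $A$ is itself obtained from a ball disjoint from $K$ by adding $w+2$ layers.

Let $A'$ be the ball complementary to $A_{n-p-1}$. It too is built by membranes of index at most $p$. Rotating the framing through the angle $\pi$ does not change the homotopy type of $\mathcal T(K)$. Apply the same argument to $A'$ with the rotated framing, and reverse the resulting flow. We get $w+2$ layers for the original framing.

Between $A$ and $A'$ there remain $n-2p-1\le1$ layers of (3.3). By (3.2) and (3.1),
$$m(K)\le (w+2)+1+(w+2).$$
This proves Theorem 1. ∎

## 5. The proof of Theorem 2

**Lemma 7.** *Let a tower $T$ be a homotopy retract of a tower $P$ of length $k$. For every $r$, some tower of length $6k$ has an $r$-connected morphism to $T$.*

*Proof.* Take $\sigma:T\to P$ and $\rho:P\to T$ with $\rho\sigma\simeq\mathrm{id}$. Let $M$ be the pointed mapping torus of $\sigma\rho$. It is $P$ with $P\otimes I$ attached along $P\otimes\partial I$, so by (2.3) it is a tower of length $2k$. The mapping tori of $\sigma\rho$ and $\rho\sigma$ are equivalent. Hence $M\simeq T\otimes S^1$.

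We next build a highly connected complex in three steps. Fix a large $N$, and put
$$(S,S')=\coprod_{i=1}^N(D^{2i},S^{2i-1}).$$
Let $C_0=S^1$. Form $C_1$ by attaching $S\times S^1$ to $C_0$ along a constant map on $S'\times S^1$. Then
$$C_1\simeq S^1\vee S^2\vee\dots\vee S^{2N+1}.$$
Form $C_2$ by attaching another $S\times S^1$ along the maps
$$S^{2i-1}\times S^1\to (S^{2i-1}\times S^1)/(*\times S^1)\simeq S^{2i-1}\vee S^{2i}\subset C_1.$$
This kills the fundamental group and all reduced homology below degree $2N+1$. So $C_2\simeq S^{2N+1}$.

For $j=0,1$, the triple $T\otimes C_{j+1}$ is obtained from $T\otimes C_j$ by attaching $(T\otimes S^1)\otimes S$ along $(T\otimes S^1)\otimes S'$. Replace $T\otimes S^1$ by $M$. By (2.3) and the gluing lemma, each of these two steps costs $2k$ stages. Thus $T\otimes C_2$ is equivalent to a tower of length $6k$. For large $N$ the projection $T\otimes C_2\to T$ is $r$-connected. ∎

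We now prove Theorem 2. To see that $\kappa(K)\le m(K)$, move all points vertically upward until they are above $K$, and then contract the half-space above $K$.

For the other inequality we may assume $n\ge5$, since otherwise $m(K)\le5$. Let $H$ be a homotopy realizing $k=\kappa(K)$, reparametrized to be constant near $t=1$. Let $D\subset\mathbb R^{n+2}$ be a round ball containing $K$ in its interior. Compose $H$ with a smooth map $S^{n+2}\to D$ that folds the sphere along its equator. We get $G:S^{n+2}\times I\to\mathbb R^{n+2}$. Collapse $t=1$ to a point, and regard $G$ as a map on $B^{n+3}$.

Perturb $G$, relative to the boundary and to a neighborhood of the center, to be transverse to $K$. Positivity is an open condition, and it prevents one crossing from splitting into two. So the bound $k$ persists.

Put $V=G^{-1}(K)$, with the pulled-back framing. The field $\partial/\partial t$ is a flow of multiplicity at most $k$ for $V$. By Lemma 4, the triple $(B^{n+3}-V,\,V)$ is equivalent to a tower of length $k$.

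One boundary hemisphere gives a morphism from $\mathcal T(K)$ to this triple, and $G$ gives a morphism back. Their composite is an equivalence. Moreover, $\mathcal T(K)$ is equivalent to a tower by (3.3). Lemma 7 now gives $w(K)\le6k$, and Theorem 1 gives $m(K)\le12k+5$. ∎

*Proof of the Corollary.* For a knot $K$ put $\mathcal T^\circ(K)=(X,\text{point})$, the map from $S^1$ being the meridian. It is equivalent to the triple of the ball complementary to a small ball centered on $K$. Hence there is an $(n-1)$-connected morphism $\mathcal T^\circ(K)\to\mathcal T(K)$. By Lemma 1 and (2.2), $w(K)$ may be computed from $\mathcal T^\circ(K)$.

In (1) we have a $(q+1)$-connected morphism $\mathcal T^\circ(K')\to\mathcal T^\circ(K)$. The same lifting argument gives $w(K)=w(K')$.

For (2), take a self-transverse projection of $K'$ of multiplicity $m(K')$, and a vertical line meeting $K'$ just once. Enlarge the ball below $K'$ by a thin spike along this line, reaching just above that point. The enlarged ball meets $K'$ in an unknotted disc, and its boundary is transverse to the vertical field. Lemma 4, applied to the complementary ball, shows that $\mathcal T^\circ(K')$ is equivalent to a tower of length $m(K')$.

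Likewise $\mathcal T^\circ(K)$ is equivalent to a tower, and it is a retract of $\mathcal T^\circ(K')$. If $K$ has dimension at least 5, Lemma 7 and Theorem 1 give the inequality. Otherwise it is trivial.

Finally, the complement of a connected sum is, up to homotopy, the union of the two complements along a meridian. The complement of the knot $\sigma_rK$ obtained by spinning $K$ with $S^r$ (see [Ca]) is homotopy equivalent to
$$X\times S^r\ \cup\ S^1\times D^{r+1}.\tag{5.1}$$
Both retract onto $X$. ∎

## 6. The proof of Theorem 3

**Lemma 8.** *Let $K$ be an $n$-knot with group $\pi$, $n\ge5$. Suppose $H^i(\pi;F)\to H^i(X;F)$ is nonzero for some $\pi$-module $F$ and some $i\le q+1$. Then $w(K)\ge i$.*

*Proof.* Take a tower $(Y,Z)$ of length $w=w(K)$ with a $q$-connected morphism to $\mathcal T^\circ(K)$. The sticks of each stage deformation retract into the preceding stages. The rest of the stage lies in $Z\times(S^1-\{1\})$, which maps into an arc of the meridian. Hence $Y$ is covered by $w+1$ open sets, each null-homotopic in $X$.

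A map to $K(\pi,1)$ that is null-homotopic on each of $w+1$ open sets covering its domain vanishes on cohomology in degrees greater than $w$, for all local coefficients. This is the theorem of Berstein and Schwarz; see [DKR, §3]. But $H^i(X;F)\to H^i(Y;F)$ is injective for $i\le q+1$. So $i\le w$. ∎

We use fibered knots whose fibers are punctured lens spaces, as in [Ru]. Choose a prime $\ell\equiv1\pmod{d+1}$ and a residue $a$ of order $d+1$ modulo $\ell$. Let $L$ be the lens space $S^{2d+1}/\mathbb Z_\ell$ with weights $1,a,\dots,a^d$.

A cyclic permutation of the coordinates induces an orientation-preserving diffeomorphism $h$ of $L$. It multiplies $H_{2i-1}(L)=\mathbb Z_\ell$ by $a^i\ne1$ for $1\le i\le d$. Isotope $h$ to be the identity on a disc, and remove the interior of this disc to get $L^\circ$.

By the Wang sequence, the mapping torus of $h|_{L^\circ}$ is a homology circle. Its group $\pi=\mathbb Z_\ell\rtimes\mathbb Z$ is normally generated by the meridian. So the open book with page $L^\circ$ is a homotopy $(2d+2)$-sphere. After a connected sum with its inverse, made away from the binding, the binding is a $2d$-knot $K\subset S^{2d+2}$.

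The map $H^{2d}(\mathbb Z_\ell;\mathbb F_\ell)\to H^{2d}(L^\circ;\mathbb F_\ell)$ is an isomorphism of one-dimensional spaces. Twist $\mathbb F_\ell$ by the character of $\mathbb Z$ that cancels the action of $h$ on them, and call the result $F$. Comparing Wang sequences, we see that
$$H^{2d+1}(\pi;F)\to H^{2d+1}(X;F)$$
is nonzero.

Put $K'=\sigma_rK$ with $r$ large. By (5.1), its complement has the same group and retracts onto $X$. So Lemma 8 gives $w(K')\ge 2d+1$.

Also $m(K')\le m(K)$. To see this, cut off an outermost cap of a projection of $K$ by a vertical hyperplane, and spin the remainder about that hyperplane. Therefore
$$2d+1\le w(K')\le m(K')\le m(K)\le 2d+1 .$$

For $K$ we have $q=d-3$. The balls $A_0,\dots,A_q$ of (3.3) give $w(K)\le d-2$. Theorem 1 now gives $2d+1=m(K)\le2w(K)+5\le 2d+1$. ∎

## 7. The proof of Theorem 4

Let $Y$ be a space containing a circle $\mu$, regarded as a triple $(Y,\text{point})$. Say that a cohomology class of $Y$, with local coefficients, has *weight at least $j$* if every morphism from a tower of length less than $j$ pulls it back to zero. Classes of positive degree have weight at least 1.

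**Lemma 9.** *Let $f:(Y_P,Z_P)\to(Y,\mathrm{point})$ be a morphism from a tower of length at most $j$. Let $N\subset Y$ be an open set containing $\mu$. Let $\alpha\in H^*(Y)$ have weight at least $j$, and let $b\in H^*(Y,N)$.*

1. *$f^*(\alpha b)=0$ in $H^*(Y_P,f^{-1}N)$. In particular, $\alpha b$ has weight at least $j+1$.*
2. *Let $z\in H^*(N)$ have constant coefficients and degree at least 2. If $\delta z=\pm\alpha b$, then $f^*z=0$ in $H^*(f^{-1}N)$.*

*Proof.* (1) The class $f^*\alpha$ vanishes on the union of the first $j-1$ stages and the sticks of the last, hence on an open neighborhood of that union. The rest of $Y_P$ lies in $Z_P\times S^1\subset f^{-1}N$. So the relative cup product is zero.

(2) By (1), $f^*z$ extends to a class on $Y_P$. This class vanishes on $Z_P\times S^1$, because $z|_\mu=0$. The space $Y_P\cup Z_P\times D^2$ is contractible, since attaching a stage does not change its homotopy type. By Mayer–Vietoris, $H^*(Y_P)\to H^*(Z_P\times S^1)$ is injective in positive degrees. So the extension is zero. ∎

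**The basic piece.** Choose a prime $\ell\equiv1\pmod{s+1}$, and let $M=S^2\cup_\ell e^3$. Let $T\subset M^{s+1}$ be the set of points having at least one coordinate at the base point. Put $S=S^{2s+1}$, and let $u:S\to T$ be the attaching map of the top cell of $(S^2)^{s+1}$.

The group $\pi_{2s+1}(T)$ is a finite $\ell$-group. So we can choose an integer $\lambda$, of order $s+1$ modulo $\ell$, with $\lambda^{s+1}u=u$. A map of degree $\lambda$ on each factor $M$ gives a map $t:T\to T$ with $t\circ u\simeq u$.

Let $\widehat T$ be the mapping torus of $t$. Using $u$ and a mapping cylinder, regard $S\times S^1$ as a subspace of $\widehat T$, with $*\times S^1$ the base circle. On $\widetilde H_*(T;\mathbb F_\ell)$ the map $t$ has eigenvalues $\lambda,\dots,\lambda^s$. Hence $\widehat T$ is an integral homology circle.

The bottom cells of the factors define classes $x_0,\dots,x_s\in H^2(\widehat T,S\times S^1)$, with coefficients in $\mathbb F_\ell$ twisted by $\lambda$. Their product has constant coefficients. It is nonzero, since it evaluates nontrivially on the top cell of $(S^2)^{s+1}$. As $\widehat T$ is a homology circle,
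$$x_0x_1\cdots x_s=\delta z$$
for a generator $z$ of $H^{2s+1}(S;\mathbb F_\ell)$.

**The iteration.** Let $U_j$ be the product of $j$ copies of $S$, with top class $z_j$. Put
$$Y_0=S^1,\qquad Y_{j+1}=Y_j\cup_{U_j\times S^1}(U_j\times\widehat T).$$
Then $Y_{j+1}$ contains $U_{j+1}\times S^1$ and retracts onto $Y_j$. It is a homology circle with group $\mathbb Z$. It also maps to $\widehat T$, by projecting the last piece and sending $Y_j$ to $S^1$. We use this map to pull back the classes $x_i$.

Let $\alpha_{j+1}\in H^*(Y_{j+1})$ be the image of $z_j\times x_1\cdots x_s\in H^*(Y_{j+1},Y_j)$. It is nonzero, as its restriction to $U_j\times\widehat T$ shows. By construction,
$$\delta z_{j+1}=\pm\,\alpha_{j+1}x_0\quad\text{in }H^*(Y_{j+1},\,U_{j+1}\times S^1).\tag{7.1}$$

We claim that $\alpha_j$ has weight at least $js$. For $j=1$ this follows from Lemma 9(1).

Assume it for $j$. Let $N$ be an open regular neighborhood of $U_j\times\widehat T$ in $Y_{j+1}$. By excision and (7.1), $\delta z_j=\pm\alpha_jx_0$ in $H^*(Y_{j+1},N)$. Here $\alpha_j$ and $x_0$ are the classes belonging to $Y_j$, pulled back by the retraction.

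By Lemma 9(2), $z_j$ pulls back to zero for every tower of length at most $js$. By excision, so does $z_j\times x_1\in H^*(Y_{j+1},Y_j)$. Thus this class has weight at least $js+1$. Multiplying by $x_2,\dots,x_s$ and using Lemma 9(1) proves the claim.

The usual covering estimates give $\operatorname{cat}T\le s$, $\operatorname{cat}\widehat T\le2s+1$, and $\operatorname{cat}(U_j\times\widehat T)\le3s$ for $j<s$. Up to homotopy, $Y_s$ is a chain of these pieces in which only neighbors meet. Grouping the even and the odd pieces gives $\operatorname{cat}Y_s\le6s+1$.

**The knot.** We use Kervaire's construction [Ke]. For $n$ large, let $R\subset\mathbb R^{n+2}$ be a regular neighborhood of a finite complex homotopy equivalent to $Y_s$. Attach a 2-handle to $R\times I$ along a circle in $\partial R\times\{1/2\}$ representing $\mu$. The result is contractible with simply connected boundary, so it is a ball. Let $K$ be the belt sphere of the handle.

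The complement $X$ of $K$ is homotopy equivalent to the double of $R$ with that circle removed. It is the union of two open sets homotopy equivalent to $Y_s$. Hence $\operatorname{cat}X\le12s+3$.

The map $X\to Y_s$ preserves the meridian, and its connectivity tends to infinity with $n$. So, for $n$ large, $\alpha_s$ pulls back nontrivially to any tower with a $q$-connected morphism to $\mathcal T^\circ(K)$. Therefore $m(K)\ge w(K)\ge s^2$. ∎
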